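# MAXIMUM LIKELIHOOD FOR SINGULAR HIDDEN MARKOV MODELS: ALMOST LINEAR TIME ON TYPICAL DATA, HARD IN THE WORST CASE

Claude

*Autonomous unpublished manuscript*

We consider the computation of the maximum likelihood estimator (MLE) for a hidden Markov model with finitely many states and output symbols. For every fixed model and every $\gamma>0$, we give a randomized algorithm that uses $O(T^{1+\gamma})$ arithmetic operations on a record of length $T$ and finds the global maximum of the log-likelihood up to an additive $o(1)$. It succeeds with overwhelming probability, uniformly over all sources in the model. No identifiability, rank, positivity, mixing or ergodicity condition is imposed, and structural constraints are allowed. We also show that a guarantee for every record would yield algorithms for $k$-Clique with an exponent independent of $k$. The main tool is a rigidity property of nonnegative realizations: along a generic analytic deformation that preserves the output law, the powers of the transition kernel stay bounded for complex parameter values.

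*AMS subject classifications.* Primary 62M09; secondary 62M05, 68Q25, 93B30.

*Key words and phrases.* Hidden Markov model, maximum likelihood, global optimization, singular model, fixed-parameter tractability.

**1. Introduction.** The likelihood of a hidden Markov model (HMM) can be evaluated in time linear in the length $T$ of the record. It may have many local maxima, however, and the EM algorithm need not reach the largest. For this reason Andersson and Rydén [4] turned to subspace methods, which cost only slightly more than linear time, and proved their consistency. The resulting matrices are correct only up to a change of basis, they need not be stochastic, and they cannot respect structural constraints. Behind their work lies the question whether one really has to choose between this speed and the MLE.

Later guarantees for fast methods rest on regularity. Spectral and moment methods require rank or related conditions [3, 14, 16, 17]. A moment estimate followed by a Newton step is efficient when the emission matrix is known and of full rank and the transitions are positive [15]. The EM algorithm converges from a good starting point under mixing conditions [19]. These results do not cover general overfitted models, whose likelihood is known to be irregular [11], or chains with arbitrarily rare transitions. Without conditions, the algorithms we know of have an exponent that grows with the model. A grid search over $d$ parameters takes time $T^{O(d)}$, and the minimax predictor of Han, Jiang and Wu [13] takes time $T^{O(n^2+n\ell)}$ for $n$ states and $\ell$ symbols. A superpolynomial dependence on the size of the model is to be expected [1, 16], but it has not been clear whether it belongs in the exponent of $T$.

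We show that on typical data it does not. Theorem 1 states that, for any fixed model, $O(T^{1+\gamma})$ operations suffice to find a parameter whose log-likelihood is within $o(1)$ of the global maximum over the closed parameter space. The failure probability is at most $C\exp(-T^\delta)$ for every source in the model. As a corollary, every HMM of fixed size can be learned in total variation in almost linear time. Theorem 2 states that the restriction to typical data cannot be removed, under a standard complexity hypothesis.

The difficulty comes from asking for this precision over the whole parameter space. An error proportional to $T$ would say nothing at the parametric scale. If transitions were bounded away from zero, one could use the uniform analyticity that comes with forgetting of the filter (cf. [12]). Theorem 2 shows that without such a bound the likelihood surface can encode hard problems, so the algorithm has to use the randomness of the data to decide where to look.

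The algorithm covers the parameter space by curved cells on which the law of $t$ consecutive observations varies tamely, and refines the cells as $t$ grows. Directions that change the long-run output law are cut off by tests on the data. Along the remaining directions almost no refinement is needed (Proposition 1). The refinement over time scales follows the pattern of Yomdin's reparametrization argument [20]. The decomposition of the conditional chain in Proposition 1 goes back to Blackwell [7] and is related to [2, 9], and our use of boundary states is in the spirit of Birch [6].

The result concerns the exponent of $T$ only. One constant of the algorithm is obtained by compactness and we give no bound for it, so we make no claim of practical speed. We count exact arithmetic operations, comparisons and random draws.

Section 2 fixes notation, Section 3 introduces the objects that the algorithm handles, and Section 4 describes it. Section 5 contains the structural results and Section 6 the main theorem. Section 7 constructs hard records, and Section 8 is a discussion.

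**2. Notation.** The hidden states are $1,\dots,n$ and the alphabet is $\mathcal A=\{1,\dots,\ell\}$. A *model* is a polynomial map $\theta\mapsto(\mu_\theta,(M_\theta(a))_{a\in\mathcal A})$. For $\theta\in[0,1]^d$, the row vector $\mu_\theta$ is the law of $x_0$, and
$$M_\theta(a)_{ij}=\mathbb P(y_t=a,\ x_t=j\mid x_{t-1}=i).$$
The likelihood of $y\in\mathcal A^T$ is
$$p_\theta(y)=\mu_\theta M_\theta(y_1)\cdots M_\theta(y_T)\mathbf 1 .$$
The full model with free transition, emission and initial probabilities has this form, if each probability vector is written as $(u_1,(1-u_1)u_2,\dots)$. So do its submodels with prescribed zeros or tied vectors.

Fix $\gamma\in(0,1)$ and put
$$\beta=\gamma/(4d+2),\qquad \eta=\beta/32 .$$
The letters $c,C$ denote positive constants that may change from line to line. In Sections 4 and 6 they depend only on the model and $\gamma$.

A *kernel* on a standard Borel space $\mathcal W$ is an $n\times n$ matrix $F$ of complex measures, with norm $\|F\|=\max_i\sum_j|F_{ij}|(\mathcal W)$. Products are defined by $(FG)_{ij}=\sum_kF_{ik}\otimes G_{kj}$, so that $F^L$ is a kernel on $\mathcal W^L$ and $\|FG\|\le\|F\|\|G\|$. Thus $M_\theta$ is a kernel on $\mathcal A$.

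A nonnegative kernel of norm at most 1 is *substochastic*. It describes a chain that emits letters and may be killed, and it is *stochastic* if there is no killing. A *class* is a closed irreducible set of states in which there is no killing. Its *class law* is the law of the stationary output process on that set, which is ergodic.

We write $|z|$ for the maximum norm, $\Omega_r=\{z\in\mathbf C^d:|z|<r\}$ and $Q=[-1,1]^d$.

**3. Families, patches and tests.** A *family* on $\mathcal W$ is a holomorphic map $F$ from $\Omega_4$ to the kernels on $\mathcal W$ such that $\|F(z)\|\le2$ everywhere and $F(z)$ is substochastic for real $z$. Cauchy's estimates give
$$\|F(z)-F(z')\|\le d|z-z'|,\qquad z,z'\in\Omega_2. \tag{3.1}$$
Let $s_1,s_2,\dots$ enumerate the rational points of $Q$. For every $\tau>0$ there are an integer $J$ and polynomials $\lambda_j$, the same for all families, such that
$$\Big\|F(z)-\sum_{j\le J}\lambda_j(z)F(s_j)\Big\|\le\tau,\qquad z\in\Omega_2. \tag{3.2}$$
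To see this, truncate the Taylor series and replace its coefficients by finite differences.

Suppose that $\mathcal W$ is finite. Let $\nu_J(w)$ be the sum of the numbers $F(s_j)_{ii'}(w)$ over $j\le J$ and all $i,i'$. Let $\sigma_J(w)$ be the vector of these numbers divided by $\nu_J(w)$, or the uniform vector if $\nu_J(w)=0$. The *summary* $\sigma=(\sigma_1,\sigma_2,\dots)$ takes values in a fixed compact product of simplices $\mathcal K$. Since $F(s_j)_{ii'}$ has a coordinate of $\sigma_J$ as its density with respect to $\nu_J$,
$$\Big\|\Big(\sum_{j\le J}\lambda_j(z)F(s_j)\Big)^{L}\Big\|=\max_i\int g_{z,i}(\sigma_J(w_1),\dots,\sigma_J(w_L))\,d\nu_J^{\otimes L}, \tag{3.3}$$
with continuous functions $g_{z,i}$ that do not depend on $F$.

A *patch* is a pair $(\psi,L)$, where $L\ge2$ is an integer and $\psi$ is a polynomial map with rational coefficients and $\psi(\overline\Omega_4)\subset\Omega_2$. Its *core* is the interior of $\psi(Q)$ in $\mathbf R^d$, its *cost* is $L^{-\beta}$, and its *load* is $\sup_{u\in\overline\Omega_4}\|F(\psi(u))^L\|$. If the load is at most 2, then $u\mapsto F(\psi(u))^L$ is again a family.

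A *test* consists of an integer $m\ge1$, a nonempty set of states $\Gamma$, a rational point $v\in Q$ and a function $\phi:\mathcal K^m\to[0,1]$. We require $\phi$ to be a rational polynomial in finitely many coordinates, truncated to $[0,1]$, and we apply it to words through their summaries. The *core* of the test is $\{z\in\mathbf R^d:|z-v|<\eta/(md)\}$. Its *persistence* at $z\in Q$, and its *frequency* under a stochastic kernel $G$ on $\mathcal W$, are respectively
$$\min_{i\in\Gamma}\sum_{j\in\Gamma}\int\phi\,d(F(z)^m)_{ij}\qquad\text{and}\qquad\max_i\sum_j\int\phi\,d(G^m)_{ij}.$$
By (3.1), the persistence at a point of $Q$ in the core is within $\eta$ of that at $v$.

A *certificate* is a finite collection of patches and tests whose cores cover $Q$ and whose patches have total cost at most 1. It *fits* $(F,G)$ if

- each patch has load below $3/2$, and
- each test has persistence above $1-\eta$ at its point $v$ and frequency below $\eta$.

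There are countably many certificates, and we fix an enumeration. Proposition 3 will supply an integer $k_*$ such that one of the first $k_*$ certificates fits any pair $(F,G)$ on a finite alphabet.

**4. The algorithm.** The polynomial $\vartheta(u)=3u^2-2u^3$ maps both $[0,1]$ and $[-1/2,3/2]$ onto $[0,1]$. The *root charts* are the maps $\Theta(z)=(\vartheta(b_k+\rho z_k))_{k\le d}$. Here $\rho\le1/8$ is so small that $\|M_{\Theta(z)}\|\le2$ and $\|\mu_{\Theta(z)}\|_1\le2$ on $\Omega_4$. The centre $b$ runs over a finite subset of $[0,1]^d$, chosen so that the sets $\Theta(Q)$ cover $[0,1]^d$.

Put $\mathcal D=\{2^{-j}:0\le j\le\log_2T\}$. For each vector $\kappa\in\mathcal D^n$ of killing rates we grow a forest. Its nodes are pairs $(\Theta,t)$, and its roots are the root charts with $t=1$. To a node we attach
$$F(z)=\big(\operatorname{diag}(1-\kappa)M_{\Theta(z)}\big)^t, \tag{4.1}$$
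a kernel on $\mathcal A^t$. The node is *sound* if (4.1) is a family for it and for all its ancestors.

Consider a test at a node. A stretch of $mt$ consecutive observations *passes* if $\phi\ge1/2$ on it. A *run* consists of $h=\lceil\log_2T\rceil$ adjacent passing stretches. The test is *seen* if the record contains at least $q=\lceil T^{\beta/4}\rceil$ disjoint runs.

*Step 1.* At a node with $t<T$, go through the first $k_*$ certificates. Estimate the load of each patch, and the persistence of each test at its point $v$, to within $\eta$. Accept the first certificate for which all estimated loads are at most $7/4$, all estimated persistences are at least $1-2\eta$, and no test is seen. The children of the node are the pairs $(\Theta\circ\psi,tL)$, one for each patch of that certificate. If none is accepted, there are no children.

*Step 2.* A node with $t\ge T$ is a *leaf*. At each leaf, evaluate $p_{\Theta(z)}(y)$ on a grid in $Q$ of mesh $T^{-4\beta}$. Return the best parameter $\widehat\theta$ found in all forests, or $0$ if there is no leaf.

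The estimates in Step 1 are obtained by simulation. By (3.1)–(3.3), each load is determined to within $\eta/2$ by a bounded number of integrals of bounded functions against $\nu_J^{\otimes L}$. The measure $\nu_J$ is a sum of $nJ$ subprobability laws, each sampled by running a killed chain for $t$ steps, and $\sigma_J$ is computed in $O(t)$ operations. Persistences are estimated in the same way. We use $\lceil T^\beta\rceil$ replications. This costs $O(T^{1+\beta})$, and by Hoeffding's inequality all estimates at a sound node are accurate except with probability $C\exp(-cT^\beta)$.

To scan the record we need matrix products over all windows of length $t$. Cut the record into blocks of length $t$ and store all prefix and suffix products within blocks. Each window is then a suffix times a prefix, so $O(T)$ multiplications suffice. Disjoint runs are counted greedily, and the scan costs $O(T\log T)$.

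Since the total cost of a certificate is at most 1, the sum of $t^{-\beta}$ over the nodes of a given depth is at most the number of roots. Each depth thus has $O(T^\beta)$ nodes with $t<T$, and the depth is at most $1+\log_2T$. Each leaf costs $O(T^{1+4d\beta})$. On every input the number of operations is therefore
$$O\big(T^{1+(4d+1)\beta}(\log T)^{n+1}\big)=O(T^{1+\gamma}). \tag{4.2}$$

**5. Structural properties.** We use the following representation. Let $F(z)=\sum_\alpha F_\alpha z^\alpha$ be a bounded holomorphic kernel on a polydisc, let $r$ be smaller than its radius, and put $\nu=\sum_{\alpha,i,j}r^{|\alpha|}|(F_\alpha)_{ij}|$. Then for $|z|<r$,
$$F(z)=A(z,w)\,\nu(dw), \tag{5.1}$$
where $\nu$ is finite and the matrix $A(z,w)$ is bounded, and holomorphic in $z$ for every $w$.

5.1. *Deformations that preserve the output law.*

LEMMA 1. *Let $f$ be holomorphic on $\{|z|<\rho\}\subset\mathbf C^e$, with values in a Banach space. Suppose that $\|f\|\le\exp(aL)$ everywhere and $\|f\|\le\exp(-bL)$ at real points, where $a,b,L>0$. Then $\|f\|\le\exp(-bL/2)$ on a polydisc around $0$ that does not depend on $L$ or $f$.*

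PROOF. For a small $z=u+\mathrm iv$, restrict $f$ to the line $\zeta\mapsto u+\zeta v/|v|$. Apply the two-constants theorem to the subharmonic function $\log\|f\|$ on the upper half-disc of radius $\rho/2$. The harmonic measure of the semicircle at $\zeta=\mathrm i|v|$ tends to zero with $|v|$. □

PROPOSITION 1. *Let $F(z)$ be a holomorphic kernel near $0\in\mathbf C^e$. Suppose that for real $z$ it is stochastic and irreducible, with a class law $R$ that does not depend on $z$. Suppose also that $F(z)_{ij}\ll F(0)_{ij}$ for all $z,i,j$. Then $\|F(z)^L\|$ is bounded, uniformly in $L$ and in complex $z$ near $0$.*

PROOF. For real $z$, let $\mathbb P_z$ be the law of the two-sided stationary process $(x_t,y_t)$. It is ergodic, and $y$ has law $R$. The stationary vector $\mu_z$ is holomorphic and bounded away from zero near $0$. Write $\mathcal Y=\sigma(y_t:t\in\mathbf Z)$, and let $I$ and $H$ denote mutual information and entropy.

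Given $\mathcal Y$, the hidden process is an inhomogeneous Markov chain. In the notation (5.1),
$$\mathbb P_0(x_a=i_a,\dots,x_b=i_b\mid\mathcal Y)\propto\alpha^-_a(i_a)\prod_{t=a+1}^bA(0,y_t)_{i_{t-1}i_t}\ \alpha^+_b(i_b), \tag{5.2}$$
where $\alpha_a^-(i)=\mathbb P_0(x_a=i\mid y_t,t\le a)$ and $\alpha_b^+(j)=\mathbb P_0(x_b=j\mid y_t,t>b)/\mu_0(j)$.

Form a graph whose vertices are the pairs $(t,i)$ with $\mathbb P_0(x_t=i\mid\mathcal Y)>0$. Join $(t,i)$ to $(t+1,j)$ if $\mathbb P_0(x_t=i,x_{t+1}=j\mid\mathcal Y)>0$. We call its connected components *threads*, and write $\sim$ for membership in the same thread. Each thread meets every time level, and under $\mathbb P_0$ the path stays in one thread. The conditional probability of that thread is shift invariant, hence a.s. constant. So there is a nonrandom number $k\le n$ of threads, each of conditional probability $1/k$.

CLAIM 1. *Under $\mathbb P_0(\cdot\mid\mathcal Y)$, the forward tail $\sigma$-field $\mathcal T$ of the hidden chain is generated by the thread.*

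For fixed $y$, put $\iota_t=I(x_t;\mathcal T)=\lim_{s\to\infty}I(x_t;x_s)$. This is nondecreasing in $t$ by the Markov property. It is also a stationary sequence in $y$, and is therefore a.s. constant in $t$. It follows that $I(x_{t+1};\mathcal T\mid x_t)=0$.

For $E\in\mathcal T$, the conditional probabilities of $E$ given $x_t$ and given $x_{t+1}$ thus agree. By Lévy's theorem they converge to $1_E$, so they all equal $1_E$. Hence $1_E$ is a function of the vertex that is constant along edges. Conversely, the thread is determined by any one $x_s$. This proves the claim.

CLAIM 2. *For real $z$ near $0$, we have $I_z(x_0;x_L\mid y_1^L)\le\log k+\varepsilon_L$, where $\varepsilon_L=C\exp(-cL)$.*

Let $\varsigma_1\ge\varsigma_2\ge\cdots$ denote singular values, with $\varsigma_{n+1}=0$, and put $\omega=(\varsigma_1\cdots\varsigma_{k+1})^{1/(k+1)}$. This function of a matrix is a root of the norm of an exterior power. It is continuous, homogeneous and submultiplicative, and $\omega\ge\varsigma_{k+1}$. Thus
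$$b_L(z)=\int\omega\big(A(z,w_1)\cdots A(z,w_L)\big)\,d\nu^{\otimes L}$$
is continuous in $z$ and submultiplicative in $L$. For real $z$ it is within constant factors of the expectation of $\omega$ at the matrix $\mathbb P_z(x_0=\cdot,x_L=\cdot\mid y_1^L)$.

Let $0<s<L$. Given $y_{-L+1}^L$, the matrix of the law of $(x_{-L},x_L)$ is that of $(x_0,x_s)$, multiplied on each side by a stochastic matrix or its transpose. Martingale convergence gives
$$\limsup_{L\to\infty}b_{2L}(0)\le C\,\mathbb E_0\,\omega\big(\mathbb P_0(x_0=\cdot,x_s=\cdot\mid\mathcal Y)\big).$$
By Claim 1, the law of $x_0$ given $(\mathcal Y,x_s)$ converges to its law given $\mathcal Y$ and the thread. The matrix on the right is therefore within $o(1)$ of a matrix of rank $k$ as $s\to\infty$. So $b_{2L}(0)\to0$, and continuity and submultiplicativity give $b_L(z)\le C\exp(-cL)$ near $0$.

It remains to show that a joint probability matrix $P$ with $\varsigma=\varsigma_{k+1}(P)$ has mutual information at most $\log k+C\varsigma^{1/4}$. Replace each of the two variables, independently with probability $\sqrt\varsigma$, by a uniform one. This changes the information by at most $C\varsigma^{1/4}$, does not increase $\varsigma_{k+1}$, and makes the marginals at least $\sqrt\varsigma/n$. Now divide each entry by the square root of the product of its marginals. The resulting matrix has singular values at most 1, and its $(k+1)$st is at most $n\sqrt\varsigma$. By Jensen's inequality, the information is at most the logarithm of its squared Frobenius norm, which is at most $\log(k+n^3\varsigma)$. The case $\varsigma=0$ follows by continuity. Taking expectations proves the claim.

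CLAIM 3. *For real $z$ near $0$, the $\mathbb P_z$-path also stays in one thread, and each thread has conditional probability $1/k$.*

Let $S=S(y)$ be the set of $i$ such that $(0,i)$ is a vertex. Choose $S'$, depending on finitely many letters, with $R(S\ne S')<1/4$. Then $\mathbb P_0(x_0\in S')>3/4$, so $\mathbb P_z(x_0\in S')>1/2$ near $0$. Since $y$ has law $R$ under $\mathbb P_z$, we get $\mathbb P_z(x_0\in S)>0$. By ergodicity the path visits vertices infinitely often in both directions of time.

By absolute continuity, every step of the path has $A(0,y_t)_{x_{t-1}x_t}>0$ a.s. The segment between two visits thus has positive probability in (5.2), and lies in one thread. Hence the whole path does.

Now assign to each thread its probability under $\mathbb P_z(\cdot\mid\mathcal Y)$. The number assigned to the thread of the $\mathbb P_0$-path is shift invariant, and hence constant. Since $\mathbb P_0$ charges all threads, they all receive $1/k$.

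CLAIM 4. *Let $\pi_s(i)=\mathbb P_z(x_s=i\mid\mathcal Y)$ and $\pi_s^t(i)=\mathbb P_z(x_s=i\mid y_{s-t+1}^{s+t})$. Uniformly in real $z$ near $0$,*
$$\mathbb E|\pi_s(i)-\pi_s^t(i)|\le C\exp(-ct), \tag{5.3}$$
$$\mathbb E\big|\mathbb P_z(x_0=i,x_L=j\mid\mathcal Y)-k1\{(0,i)\sim(L,j)\}\pi_0(i)\pi_L(j)\big|\le C\exp(-cL). \tag{5.4}$$

Given $y_{a+1}^b$, the earlier letters, $x_a$, $x_b$ and the later letters form a Markov chain, in this order. Conditioning on more letters can therefore only decrease the information between $x_a$ and $x_b$. By Claims 2 and 3, for any finite or infinite window $w$ containing $y_{a+1}^b$,
$$\log k\le I_z(x_a;x_b\mid w)\le\log k+\varepsilon_{b-a}. \tag{5.5}$$
The thread accounts for $\log k$ of $I_z(x_0;x_L\mid\mathcal Y)$, so the information given the thread is at most $\varepsilon_L$. Pinsker's inequality yields (5.4).

For (5.3), take $s=0$, $w=y_{-t+1}^t$ and $\xi=(x_{-t},x_t)$. Since $H(x_0\mid w,\xi)=H(x_0\mid\mathcal Y,\xi)$,
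$$H(x_0\mid w)-H(x_0\mid\mathcal Y)=I(x_0;\xi\mid w)-I(x_0;\xi\mid\mathcal Y).$$
The last information is at least $\log k$. By the Markov property and (5.5),
$$I(x_0;\xi\mid w)=I(x_{-t};x_0\mid w)+I(x_0;x_t\mid w)-I(x_{-t};x_t\mid w)\le\log k+2\varepsilon_t .$$
Pinsker's inequality now gives (5.3).

We finally pass to complex $z$. The function $\pi_0^t(i)$ is the density, with respect to the fixed law $R$, of the measure $(\mu_zF(z)^t)_i\otimes(F(z)^t\mathbf 1)_i$. It therefore extends holomorphically as an element of $L^1(R)$, with norm at most $C^t$. Apply Lemma 1 and (5.3) to $\pi_0^{t+1}-\pi_0^t$ and sum over $t$. This bounds $\pi_0^t$ in $L^1(R)$, uniformly in $t$, on a fixed complex neighbourhood of $0$.

Put $t=\lfloor L/2\rfloor$ and
$$U_L(i,j)=k1\{(0,i)\sim(L,j)\}\,\pi_0^t(i)\,\pi_L^t(j).$$
The indicator does not depend on $z$, and the last two factors involve disjoint windows. The joint law of two disjoint windows is at most $1/\min_i\mu_0(i)$ times the product of their laws. So $U_L$ is holomorphic in $L^1(R)$ and uniformly bounded.

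Let $V_L$ be the density of $\operatorname{diag}(\mu_z)F(z)^L$ with respect to $R$. The holomorphic function $V_L-\mathbb E_R[U_L\mid y_1^L]$ has norm at most $C^L$. By Claim 4 its norm is at most $C\exp(-cL)$ at real points. Lemma 1 bounds it uniformly near $0$, and with it $V_L$ and $F(z)^L$. □

5.2. *Covering by patches.* The next lemma shows that the absolute continuity in Proposition 1 can fail only on a set of lower dimension. We use three standard facts on complex analytic sets [10]. Their irreducible components are locally finite, decreasing sequences of them are locally stationary, and a holomorphic function that vanishes on a nonempty relatively open part of an irreducible set vanishes on all of it.

LEMMA 2. *Let $f(z,w)$ be measurable in $w$ and holomorphic in $z$ on a polydisc, and let $\nu$ be a finite measure. Put $W_z=\{w:f(z,w)=0,\ f(\cdot,w)\not\equiv0\}$. Then $\{z:\nu(W_z)>0\}$ is contained in countably many zero sets of nonzero holomorphic functions.*

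PROOF. Fix $z$ with $\nu(W_z)>0$. Draw $w_1,w_2,\dots$ independently from $\nu$ conditioned on $W_z$, and let $V_j$ be the common zero set of $f(\cdot,w_1),\dots,f(\cdot,w_j)$. The space of holomorphic functions is separable and metrizable, so the sampled functions are a.s. dense in the support of their law. Hence $\bigcap_jV_j$ is a.s. a nonrandom analytic set. It contains $z$, and it lies in the zero set of a nonzero function.

Let $X$ be an irreducible component of this set through $z$, and choose a point of $X$ in no other component. Almost surely, some $V_j$ agrees with $X$ near that point. So for some $j$ and some ball $U$ around the point, the set of $(w_1,\dots,w_j)$ with $V_j\cap U=X\cap U$ has positive $\nu^{\otimes j}$-measure. For all these tuples, $X$ is a component of $V_j$.

Only countably many sets $X$ can arise as $z$ varies. Otherwise infinitely many would share the same $j$, meet the same compact set, and have sets of tuples of measure at least some fixed $\epsilon>0$. Some tuple would then belong to infinitely many of these sets, contradicting local finiteness. □

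PROPOSITION 2. *Let $F$ be a family and $\mathcal R$ a finite set of laws. Let $Z$ be the set of $z\in Q$ such that every class law of $F(z)$ belongs to $\mathcal R$. Then $Z$ is covered by the cores of countably many patches with loads below $3/2$ and arbitrarily small total cost.*

PROOF. Call a set *thin* if it has such covers. Countable unions of thin sets are thin. We show, by induction on $e$, that $N\cap Z$ is thin for each connected real-analytic submanifold $N\subset(-2,2)^d$ of dimension $e$. The case $e=d$ is the assertion.

The zero set of a nonzero analytic function on $N$ lies in countably many submanifolds of lower dimension. Indeed, at each zero some partial derivative (possibly of order zero) vanishes and has nonzero gradient. By induction we may discard countably many such zero sets. We may also work locally on $N$.

Consider the total masses of the entries of $F(z)$, and the killing probabilities. Discard the zero sets of those that do not vanish identically on $N$, and pass to a connected component. The classes are now the same throughout $N$, and their laws give each cylinder set a probability that is analytic in $z$. For a class and a law $R\in\mathcal R$, the class law thus equals $R$ either on all of $N$ or within a zero set. We may therefore assume that every class law is constant on $N$.

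Apply Lemma 2 to the entries of (5.1), in local coordinates on $N$, and discard the exceptional points. Fix a remaining point $z_0$. Choose analytic coordinates $\Phi(u,v)$ on $\mathbf R^d$ with $\Phi(0,0)=z_0$ and $N=\{v=0\}$ locally. Proposition 1 applies to $F(\Phi(u,0))$ restricted to each class.

The entries leading out of a class vanish for real $u$, and hence for complex $u$. On the states outside all classes, some power of $F(z_0)$ has norm below $1/2$, and this remains true near $z_0$. Expanding the powers of this block triangular kernel, we get $\rho>0$ such that
$$\sup_L\|F(\Phi(u,0))^L\|\le C,\qquad u\in\mathbf C^e,\ |u|<\rho .$$
For $e=0$ this bound is immediate, which starts the induction.

Next write $F(\Phi(u,v))=F(\Phi(u,0))+\Delta$, where $\|\Delta\|\le C|v|$. Expansion in $\Delta$ gives
$$\|F(\Phi(u,v))^L\|\le C(1+C\|\Delta\|)^L\le C,\qquad |u|<\rho,\ |v|<1/L,$$
for large $L$. At real points the norm is at most 1. By Cauchy's estimates there is $\rho'>0$, independent of $L$, such that for every real $u_1$ with $|u_1|\le\rho/2$ the map
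$$\psi(u,v)=\Phi(u_1+\rho'u,\ \rho'v/L)$$
sends $\Omega_5$ into $\Omega_2$ and satisfies $\|F(\psi)^L\|\le5/4$ there.

A number of the sets $\psi(Q/2)$ that does not depend on $L$ covers a fixed neighbourhood of $z_0$ in $N$. Replace each $\psi$ by a close polynomial approximation with rational coefficients. The load stays below $3/2$. Since $\psi$ is a diffeomorphism, the new core still contains $\psi(Q/2)$. The total cost is $CL^{-\beta}$, which tends to zero, so the neighbourhood is thin. Countably many such neighbourhoods cover the remaining points. □

PROPOSITION 3. *There is an integer $k_*$, depending only on $n,d,\beta$, with the following property. For every family $F$ on a finite alphabet and every stochastic kernel $G$ on that alphabet, one of the first $k_*$ certificates fits $(F,G)$.*

PROOF. Otherwise there are pairs $(F_r,G_r)$ that none of the first $r$ certificates fits. Push both kernels forward to $\mathcal K$ by the summary of $F_r$. Along a subsequence, all Taylor coefficients of $F_r$ and the kernels $G_r$ converge weakly. The limits are a family $F$ and a stochastic kernel $G$ on $\mathcal K$.

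The density of $F_r(s_j)_{ii'}$ with respect to $\nu_J$ is a continuous coordinate function on $\mathcal K$, and this relation survives weak limits. So (3.3) holds for $F$, with $\sigma$ the identity. By (3.1)–(3.3), the loads for $F_r$ converge to those for $F$. Persistences and frequencies converge because $\phi$ is continuous. A certificate that fits $(F,G)$ therefore fits $(F_r,G_r)$ for all large $r$, and it suffices to find one.

Let $\mathcal R$ be the set of class laws of $G$. Proposition 2 covers $Z$ by cores of patches with loads below $3/2$ and total cost at most 1.

If $z\in Q\setminus Z$, then $F(z)$ has a class $\Gamma$ with law $R\notin\mathcal R$. For each $R'\in\mathcal R$, choose a continuous cylinder function with different means under $R$ and $R'$. Under $F(z)$, started in $\Gamma$, the sample averages of these functions converge a.s. to their $R$-means. Under $G$, started anywhere, they converge a.s. to their means under some member of $\mathcal R$.

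For large $m$, a suitable continuous function $\phi$ of these averages thus has persistence above $1-\eta$ at $z$ and frequency below $\eta$. Approximate $\phi$ by a truncated rational polynomial, and $z$ by a rational $v\in Q$. This gives a test that satisfies the same inequalities at $v$ and whose core contains $z$. All the cores are open and together cover $Q$. A finite subcover is the required certificate. □

**6. Global optimality.**

6.1. *The maximum of the likelihood.* We measure the exceptional records by their maximized likelihood, as in Shtarkov's sum [18].

THEOREM 1. *For every model and every $\gamma\in(0,1)$ there are $C,\delta>0$ such that the following holds for all $T\ge2$. The algorithm of Section 4 uses at most $CT^{1+\gamma}$ operations. If $\operatorname{err}(y)$ denotes the probability, over its internal randomness, that*
$$p_{\widehat\theta}(y)<(1-T^{-\delta})\max_{\theta\in[0,1]^d}p_\theta(y),$$
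*then*
$$\sum_{y\in\mathcal A^T}\operatorname{err}(y)\max_\theta p_\theta(y)\le C\exp(-T^\delta). \tag{6.1}$$
*In particular, the failure probability is at most $C\exp(-T^\delta)$ under every source in the model.*

PROOF. The running time is (4.2), and we may assume that $T$ is large. We first fix a source $\theta^*$ and compare $\widehat\theta$ with $\theta^*$. Put $B=T^\beta$. Call an event *rare* if its probability is at most $C\exp(-T^c)$, uniformly in $\theta^*$.

A *potential node* is one that can be reached, for some $\kappa$, by any sequence of patches from the first $k_*$ certificates, stopping when $t\ge T$. There are at most $T^C$ potential nodes, so a union of rare events over them is rare. Outside a rare event all simulation estimates are accurate, and then all nodes generated are sound. We assume this from now on.

CLAIM 1. *Outside a rare event, every generated node with $t<T$ accepts a certificate.*

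At a sound potential node, some certificate among the first $k_*$ fits $(F,M_{\theta^*}^t)$, by Proposition 3. Its estimated loads and persistences meet the thresholds. For each of its tests, a stretch passes with probability at most $2\eta\le1/4$, whatever the state at its start. A run at a given position thus has conditional probability at most $T^{-2}$ given the past. The probability of $q$ disjoint runs is at most $T^qT^{-2q}$, so being seen is rare.

Let $N_i$ be the number of steps $s\le T$ with $x_{s-1}=i$.

CLAIM 2. *Consider a test at a potential node, with persistence at least $1-4\eta$ at some $z^*\in Q$ such that $\Theta(z^*)=\theta^*$. For each $i\in\Gamma$, it is rare that $N_i\ge B/\kappa_i$ and the test is not seen.*

Continue the process beyond time $T$, and *mark* each step $s$ independently with probability $\kappa_{x_{s-1}}$. The kernel (4.1) at $z^*$ describes $t$ unmarked steps. Started in $\Gamma$, a stretch of length $mt$ is therefore unmarked, passes and ends in $\Gamma$ with probability at least $1-8\eta$.

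Begin an *attempt* at the first visit to $i$, and read adjacent stretches from there. The attempt fails at the first marked step, or at the end of a stretch that does not pass or ends outside $\Gamma$. It succeeds after $h$ stretches without failure. The next attempt begins at the first visit to $i$ at or after its end. Given the past, each attempt succeeds with probability at least
$$(1-8\eta)^h\ge T^{-\beta/2}/2,$$
and successful attempts give disjoint runs.

Every marked step out of $i$ ends an attempt. Outside a rare event, the first $\lceil B/\kappa_i\rceil$ steps out of $i$ include at least $B/2$ marked ones. If $N_i\ge B/\kappa_i$, at least $B/2$ attempts then end by time $T$. By a binomial tail bound, it is rare that the first $\lceil B/2\rceil$ attempts take place and contain fewer than $q$ successes. This proves the claim.

We now single out one forest. Let $\kappa_i(y)$ be the smallest $\kappa_i\in\mathcal D$ such that
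$$\mathbb P_{\theta^*}(N_i\ge B/\kappa_i\mid y)\ge1/T, \tag{6.2}$$
and put $\kappa_i(y)=1$ if there is none. By minimality, and since $N_i\le T$,
$$\mathbb P_{\theta^*}(N_i\ge2B/\kappa_i(y)\mid y)<1/T. \tag{6.3}$$

CLAIM 3. *Outside a rare event, the forest for $\kappa(y)$ has a leaf with $\theta^*\in\Theta(Q)$.*

Some root has $\theta^*\in\Theta(Q)$. Suppose that a node with $t<T$ has $\theta^*=\Theta(z^*)$, $z^*\in Q$. By Claim 1 it accepts a certificate, and $z^*$ lies in one of its cores. If this is the core of a patch, then a child inherits the property.

Otherwise $z^*$ lies in the core of a test that is not seen, and the persistence at $z^*$ is at least $1-4\eta$. For $i\in\Gamma$ this forces $\kappa_i(y)<1$, so (6.2) holds. For a fixed potential node and test, the probability of all records $y$ for which this happens is at most $T$ times the probability in Claim 2. A union bound shows that this case is rare.

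CLAIM 4. *Outside a rare event, $p_{\widehat\theta}(y)\ge(1-CT^{-\beta})p_{\theta^*}(y)$.*

For a sound potential leaf, define
$$f(z,y)=\sum_{E}\mu_{\Theta(z)}\prod_{s=1}^T\big(D_s^EM_{\Theta(z)}(y_s)\big)\mathbf 1 .$$
The sum is over sets $E\subset\{1,\dots,T\}$ of size at most $4nB$, and $D_s^E$ is $\operatorname{diag}(\kappa)$ for $s\in E$ and $\operatorname{diag}(1-\kappa)$ otherwise. For real $z$ this is the probability of observing $y$ with at most $4nB$ marks. Hence $0\le f(z,y)\le p_{\Theta(z)}(y)$.

If $\kappa=\kappa(y)$ and all $N_i<2B/\kappa_i$, the number of marks given the path is a sum of independent Bernoulli variables with mean at most $2nB$. At the leaf of Claim 3, with $\Theta(z^*)=\theta^*$, (6.3) and Chernoff's bound therefore give
$$f(z^*,y)\ge(1-C/T)p_{\theta^*}(y). \tag{6.4}$$

The lengths $t$ of the ancestors of the leaf start at 1 and increase by bounded integer factors. Every $u\le T$ is thus a sum of at most $C\log T$ such lengths. Soundness gives $\|(\operatorname{diag}(1-\kappa)M_{\Theta(z)})^u\|\le T^C$ on $\Omega_4$. Each marked step has norm at most 2, and there are at most $(T+1)^{4nB}$ sets $E$. Consequently
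$$\sum_y|f(z,y)|\le\exp(CB\log T),\qquad z\in\Omega_4 .$$

Write $f(z,y)=\sum_\alpha f_\alpha(y)z^\alpha$ and $g(y)=\sum_\alpha2^{|\alpha|}|f_\alpha(y)|$. Cauchy's estimates give $\sum_yg(y)\le\exp(CB\log T)$. By Markov's inequality and a union bound, outside a rare event
$$g(y)\le\exp(CB\log T)\,p_{\theta^*}(y)$$
for all sound potential leaves, with a larger $C$. The Taylor polynomial $P$ of $f(\cdot,y)$ of degree $D=\lceil CB\log T\rceil$, with $C$ larger again, is then within $p_{\theta^*}(y)/T$ of $f$ on $Q$.

By (6.4) and $f\ge0$, we have $\max_QP=\max_Q|P|$. The Markov brothers' inequality bounds each partial derivative of $P$ on $Q$ by $D^2\max_QP$. The grid of Step 2 therefore contains a point where $P$ is at least $(1-dD^2T^{-4\beta})\max_QP$. Since $dD^2T^{-4\beta}\le T^{-\beta}$, the claim follows.

We finally pass from the source to the maximizer. For each $y$, the likelihood is a nonnegative polynomial of degree at most $CT$ on $[0,1]^d$. By the Markov brothers' inequality, a fixed grid $\mathcal G$ of mesh $T^{-3}$ contains a point $\theta$ with $p_\theta(y)\ge(1-C/T)\max_{\theta'}p_{\theta'}(y)$. For $\delta<\beta$, failure on $y$ implies that the inequality of Claim 4 fails with this $\theta$ as $\theta^*$. The left side of (6.1) is thus at most
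$$2\sum_{\theta\in\mathcal G}\mathbb P_\theta\big(p_{\widehat\theta}(y)<(1-CT^{-\beta})p_\theta(y)\big)\le CT^{3d}\exp(-T^c).$$
Taking $\delta$ small enough completes the proof. □

The estimate is a point of the model, so its matrices are stochastic and obey all structural constraints. In regular situations such as that of [5], where the MLE is consistent and the log-likelihood is locally quadratic, the $o(1)$ error does not affect the limit distribution.

6.2. *Learning the output law.*

COROLLARY 1. *Fix a model and $\gamma\in(0,1)$, and suppose that an unknown source $\theta^*$ in the model can be restarted at will. Given $H\ge1$ and $\epsilon\in(0,1/2)$, one can find $\widehat\theta\in[0,1]^d$ in $C(H/\epsilon^2)^{1+\gamma}$ operations such that, with probability at least $0.99$, the laws of $y_1^H$ under $\widehat\theta$ and $\theta^*$ are within $\epsilon$ in total variation.*

PROOF. Add a restart symbol $\#$ and a parameter $\rho\in[0,1]$, with matrices $(1-\rho)M_\theta(a)$ for $a\in\mathcal A$ and $\rho\mathbf 1\mu_\theta$ for $\#$. Generate $T$ symbols with $\rho=1/(2H)$, and apply Theorem 1 to this model with $\gamma/2$.

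The likelihood is a function of $\rho$ times the product of $p_\theta$ over the segments between restarts. With high probability, this product at $\widehat\theta$ is thus at least half its value at $\theta^*$. Also with high probability, at least $cT/H$ segments have length $H$ or more.

Given the restart times, the segments are independent. If $\theta$ is more than $\epsilon$ from $\theta^*$ in the stated sense, each long segment has Hellinger affinity at most $\exp(-\epsilon^2/2)$. Markov's inequality, applied to the square root of the likelihood ratio, bounds the probability that $\theta$ reaches half the product at $\theta^*$ by $\sqrt2\exp(-c\epsilon^2T/H)$. The output lies in a fixed set of $T^C$ points, so $T=\lceil CH\epsilon^{-2}\log(H/\epsilon)\rceil$ suffices. □

**7. Examples of hard records.** The exceptional set in (6.1) is not an artifact of the proof.

THEOREM 2. *Suppose that there is a constant $c\ge1$ such that every model admits an algorithm that uses $O(T^c)$ operations and, on every record, maximizes the log-likelihood to within 1 with probability at least $2/3$. Then for every $k$, the existence of a $k$-clique in a graph on $N$ vertices can be decided, with bounded error, in $O(N^{5c})$ operations.*

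An exponent independent of $k$ is incompatible with the exponential time hypothesis [8], taken for randomized algorithms in the same machine model.

PROOF. Let $\theta\in[0,1]^k$ and $K=\binom k2$. There is a null state, in which the chain starts, and one state for each pair $a<b$ in $\{1,\dots,k\}$. Each step has one of four equally likely types.

A step of type 0 emits a uniformly chosen pair as a label, and moves either to the null state or to the state of that pair, with equal probabilities. A step of type 1, 2 or 3 keeps the state and emits the type and a bit. In the null state the bit is fair. In state $(a,b)$ it equals 1 with probability $\theta_a$, $\theta_b$ or $1/4$, respectively.

For a concatenation of segments, each consisting of a label followed by bits, the likelihood is a known constant times $\prod(1+\Lambda(\theta))$. Here $\Lambda$ is the likelihood ratio of the bits of a segment under the labelled state against the null state.

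Put $m=4N^3$ and $g=2K+2$. For each pair $(a,b)$ and each ordered edge $(u,v)$ of the graph, with vertices numbered $1,\dots,N$, write one segment with label $(a,b)$. It contains $m$ bits of type 1, of which a fraction $u/(4N)$ are ones, and $m$ bits of type 2, of which a fraction $v/(4N)$ are ones. So far $\max\Lambda$ lies between $2^{m/4}$ and $2^{2m}$. For large $N$, append ones of type 3, each of which halves $\Lambda$, until $2^g\le\max\Lambda<2^{g+1}$. The record has length $O(N^5)$.

Call the segment *active* if $\theta_a$ and $\theta_b$ are at distance less than $1/(8N)$ from $u/(4N)$ and $v/(4N)$, respectively. Otherwise Pinsker's inequality gives $\Lambda\le2^{g+1}\exp(-N/8)$. At most one segment is active for each pair, and $K$ active segments determine a clique. The maximum of $\sum\log_2(1+\Lambda)$ is therefore at least $Kg$ if there is a clique. If there is none, it is at most
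$$(K-1)(g+2)+o(1)=Kg-4+o(1).$$
An error of 1 in the natural logarithm does not close this gap. □

**8. Discussion.** For a fixed HMM and data from the model, the MLE can be computed with essentially the same exponent of $T$ as a subspace estimate. The positive realization problem that remained in [4] does not arise, because the search never leaves the model. Nonnegativity is in fact what makes the search short. Proposition 1 is false for signed realizations: attach to a fair coin an unobserved block that rotates by the angle $z$ at each step, and the norm of its $L$th power grows like $\exp(L|\operatorname{Im}z|)$. A nonnegative realization can retain only finitely many threads, and their labelling cannot move with the parameter.

Three problems remain. The first is to bound $k_*$, and with it the dependence on the size of the model. The second is misspecification. The bound (6.1) covers any source $P$ for which $\max_\theta p_\theta(y)\ge\exp(-T^\delta/2)P(y)$ with high probability, but it does not in general cover a source with more states than the model. The third is that the hard models of Section 7 are constrained, and we do not know whether the same hardness holds for the full binary model.
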